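\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{construction}[theorem]{Construction}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title[Chern slopes via double covers]
{Chern Slopes with Prescribed Fundamental Group via Double Covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fix the fundamental group $G$ of a nonsingular complex projective surface. Falla Luza showed
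that surfaces with fundamental group $G$ and ample canonical class have Chern slopes
$c_1^2/c_2$ dense in $[1/2,2]$. We give a one-page proof, which takes successive double covers
of any one surface with group $G$ and uses only Bertini's theorem, adjunction and the classical
Lefschetz hyperplane theorem. In an independent final section we extend the interval to
$[1/2,3]$, which proves a conjecture of Troncoso and Urz\'ua.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Geography with a fixed \texorpdfstring{$\pi_1$}{fundamental group}}
By a \emph{surface} we mean a connected nonsingular complex projective surface. If $S$ is
minimal of general type, as it is whenever $K_S$ is ample, then its \emph{Chern slope}
$c_1^2(S)/c_2(S)$ lies in $(0,3]$. Throughout, $Y$ is an arbitrary surface and $G=\pi_1(Y)$.
We ask which slopes are compatible with the condition $\pi_1(S)\simeq G$.

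For trivial $G$, density in $[2,3]$ is a theorem of Roulleau and Urz\'ua \cite{RU}. Troncoso
and Urz\'ua used the surfaces of that paper to treat every $G$.

\begin{theorem}[{\cite[Thm.~1.1]{TU}}]\label{thm:TU}
Every number in $[1,3]$ is a limit of Chern slopes of minimal surfaces of general type with
fundamental group $G$.
\end{theorem}

They conjectured that the surfaces can be taken with ample canonical class
\cite[Conj.~4.5]{TU}. Falla Luza \cite{FL} proved this on $[1,2]$ and also lowered the left
endpoint to $1/2$. According to a conjecture of Reid, discussed in both papers, no smaller
endpoint can serve for all $G$.

\subsection{Results}
Our purpose is to give a short proof of the main theorem of \cite{FL}.

\begin{theorem}[{\cite[Thm.~1.5]{FL}}]\label{thm:main}
Every number in $[1/2,2]$ is a limit of Chern slopes of surfaces $S$ with $\pi_1(S)\simeq G$
and $K_S$ ample.
\end{theorem}

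As in \cite{FL}, combining it with Theorem \ref{thm:TU} gives the following.

\begin{corollary}[{\cite[Thm.~1.4]{FL}}]\label{cor:half3}
Every number in $[1/2,3]$ is a limit of Chern slopes of minimal surfaces of general type with
fundamental group $G$.
\end{corollary}

Both proofs are complete by the end of \S\ref{sec:proof}. Section \ref{sec:upper} is a
supplement on which they do not depend. It shows that Theorem \ref{thm:TU} can be dispensed
with in the corollary, and that ampleness holds on the upper range too.

\begin{theorem}\label{thm:upper}
Theorem \ref{thm:main} remains true with $[1/2,3]$ in place of $[1/2,2]$. In particular,
\cite[Conj.~4.5]{TU} holds.
\end{theorem}

\subsection{Strategy}
The proof in \cite{FL} cuts $S$ out of a product of two surfaces. It uses the product theorem
of \cite{TU}, an ampleness criterion for that construction, an auxiliary family of simply
connected surfaces, and three successive limits. It also needs $K_Y$ nef, which is arranged
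through the classification of surfaces and a result of \cite{RU}.

We work directly over $Y$. Put
\[
\delta(X):=2c_2(X)-c_1^2(X),\qquad\text{so that}\qquad
\frac{c_1^2}{c_2}=\frac{2}{1+\delta/c_1^2}.
\]
A double cover attached to an ample class $L$ preserves $\pi_1$, adds $L$ to the canonical
class, and adds $3L^2$ to $\delta$ per sheet. One change is linear in $L$ and the other is
quadratic. Thus, for $H$ very ample and $n$ large, adding $nH$ in a single step makes
$\delta/c_1^2$ close to $3$, while adding it in $n$ equal steps makes $\delta/c_1^2$ close to
$0$. These are the slopes $1/2$ and $2$. One large step followed by many small ones gives the
values in between.

The closest precedent is due to Braungardt and Kotschick \cite[\S2]{BK}. They use towers of
double covers of $\PP^2$, with varying branch degrees, to obtain ratios $c_1^2/\chi$ dense in
$[4,8]$, that is, slopes dense in $[1/2,2]$. Our observation is that this mechanism works
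over any surface and by itself proves Theorem \ref{thm:main}. The invariance of $\pi_1$ under
cyclic covers with smooth ample branch divisor is due to Cornalba \cite{Cor}. We obtain the
case we need by realising the cover as an ample divisor in $X\times\PP^1$.

\section{The double cover construction}\label{sec:double}

Line bundles are written additively. The Lefschetz hyperplane theorem is used in the following
form \cite[Thm.~3.1.21]{Laz}: a nonsingular ample divisor in a connected nonsingular
projective variety of dimension at least $3$ is connected, and its inclusion induces an
isomorphism on $\pi_1$.

\begin{lemma}\label{lem:double}
Let $L$ be an ample and globally generated line bundle on a surface $X$. There are a surface
$X'$ and a finite morphism $f:X'\to X$ of degree $2$ such that
\[
\pi_1(X')\simeq\pi_1(X),\qquad K_{X'}=f^*(K_X+L),\qquad
\delta(X')=2\big(\delta(X)+3L^2\big).
\]
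\end{lemma}

\begin{proof}
On $X\times\PP^1$, let $h$ be the pullback of $\OO_{\PP^1}(1)$, and keep the names $L$ and
$K_X$ for their pullbacks. The bundle $L+2h$ is ample and globally generated. Let $X'$ be a
general member of $|L+2h|$, given by
\[
s_0u^2+s_1uv+s_2v^2=0,\qquad s_0,s_1,s_2\in H^0(X,L),\quad [u:v]\in\PP^1 .
\]
By Bertini $X'$ is nonsingular. By Lefschetz it is connected, with
$\pi_1(X')\simeq\pi_1(X\times\PP^1)\simeq\pi_1(X)$. Three general sections of a globally
generated line bundle on a surface have no common zero, so the projection $f:X'\to X$ is finite
of degree $2$. Since $K_{X\times\PP^1}=K_X-2h$, adjunction gives $K_{X'}=f^*(K_X+L)$.

Finally, $\delta$ is $-2\,\mathrm{ch}_2$ of the tangent bundle, and the Chern character is
additive in the normal bundle sequence
\[
0\longrightarrow T_{X'}\longrightarrow f^*T_X\oplus\OO_{X'}(2h)\longrightarrow
\OO_{X'}(L+2h)\longrightarrow0 .
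\]
As $h^2=0$, this gives $\delta(X')=2\delta(X)+(L+2h)^3=2\delta(X)+6L^2$.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Fix a very ample line bundle $H$ on $Y$ and a real number $t\in(0,1]$. For an integer $n\ge1$
put $a=\lceil tn\rceil$. Apply Lemma \ref{lem:double} to $Y$ with $L=aH$, and then $n-a$ more
times, each time to the surface just obtained and with $L$ the pullback of $H$. This is allowed
because finite pullback preserves ampleness and global generation. The result is a surface
$S_n$ with $\pi_1(S_n)\simeq G$ and a finite morphism $g:S_n\to Y$.

A step that uses the pullback of $bH$ adds this class to the canonical class, and adds
$3b^2H^2$ to the quotient of $\delta$ by the degree over $Y$. Hence
\[
K_{S_n}=g^*(K_Y+nH),\qquad \frac{\delta(S_n)}{\deg g}=\delta(Y)+3(a^2+n-a)H^2 .
\]
For large $n$ the class $K_Y+nH$ is ample, and therefore so is $K_{S_n}$. As $n\to\infty$,
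\[
\frac{\delta(S_n)}{c_1^2(S_n)}=\frac{\delta(Y)+3(a^2+n-a)H^2}{(K_Y+nH)^2}
\longrightarrow3t^2,
\qquad\text{so}\qquad
\frac{c_1^2(S_n)}{c_2(S_n)}\longrightarrow\frac{2}{1+3t^2}.
\]
When $t$ runs through $(0,1]$ these limits fill $[1/2,2)$, whose closure is $[1/2,2]$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:half3}]
Theorem \ref{thm:main} covers $[1/2,2]$, and Theorem \ref{thm:TU} covers $[2,3]$.
\end{proof}

\section{The interval \texorpdfstring{$[2,3]$}{[2,3]}}\label{sec:upper}

This section serves only to prove Theorem \ref{thm:upper}. We use Hirzebruch's arrangement of
elliptic curves \cite{Hir}; see also \cite{BHH} for its covers of slope $3$. From \cite{RU} we
take two ideas: to move the arrangement to a simply connected quotient, and to control $\pi_1$
by adding general curves to the branch locus. The group $G$ is introduced by a complete
intersection in a product, as in \cite[\S1]{Cat} and \cite{TU}. Unlike \cite{TU}, we introduce
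it \emph{before} taking the branched cover. We also use a $(\ZZ/3)^4$-cover in place of a
cyclic one, so that no $(-2)$-curves appear.

\begin{lemma}\label{lem:arr}
There are a surface $Z$ with $\pi_1(Z)\simeq G$ and $K_Z$ ample, four surjective morphisms
$f_i:Z\to\PP^1$, and an integer $d\ge1$ with the following property. For infinitely many
positive multiples $k$ of $3$ there are nonsingular curves $D_1,\dots,D_4$, with $D_i$ a sum
of $k$ fibres of $f_i$, any two of which meet transversally and exactly in the same set of
$N=2dk^2$ points.
\end{lemma}

\begin{proof}
Let $\zeta=e^{\pi\sqrt{-1}/3}$, $J=\CC/\ZZ[\zeta]$ and $T=J\times J$. Let
$\ell_1,\dots,\ell_4:T\to J$ be the maps $x$, $y$, $x-y$, $x-\zeta y$. Since $\zeta$ and
$1-\zeta$ are units, $(\ell_i,\ell_j)$ is an automorphism of $T$ for $i\ne j$. The Kummer
surface $X$, the minimal resolution of $T/\{\pm1\}$, is simply connected, and each $\ell_i$
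induces a morphism $\bar\ell_i:X\to J/\{\pm1\}\simeq\PP^1$.

Let $n$ be a positive multiple of $6$, and put $k=n^2/2$ and
$p=(\frac1{2n},\frac\zeta{2n})\in T$. None of $1,\zeta,1-\zeta,1-\zeta^2$ is divisible by $2$,
so $\ell_i(p)$ is not in the $n$-torsion subgroup $J[n]$. The coset $\Sigma_i=\ell_i(p)+J[n]$
therefore avoids $J[2]$, and it is stable under $-1$. The curves $\ell_i^{-1}(\Sigma_i)$ avoid
the fixed points of $-1$, and any two meet transversally, exactly in the $n^4$ points of
$p+T[n]$. Hence their images $C_i\subset X$ are nonsingular, $C_i$ is a sum of $k$ fibres of
$\bar\ell_i$, and any two meet transversally in the same $2k^2$ points.

Choose $\Theta$ very ample on $Y\times X$ with $K_{Y\times X}+2\Theta$ ample, and let $Z$ be
the intersection of two very general members of $|\Theta|$. Then $\pi_1(Z)\simeq G$ by
Lefschetz, and $K_Z$ is ample by adjunction. The projection $q:Z\to X$ has degree
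$d=(\Theta|_Y)^2>0$. By Bertini, $Z$ is transverse to each $Y\times C_i$ and to
$Y\times(C_1\cap C_2)$ for all $n$ at once, these being countably many conditions. So the
curves $D_i=q^*C_i$ are nonsingular and $q$ is \'etale over $C_1\cap C_2$. Take
$f_i=\bar\ell_i\circ q$.
\end{proof}

\begin{construction}\label{constr}
Fix $H$ very ample on $Z$. Given $k$ as in Lemma \ref{lem:arr} and $m\ge1$, choose general
curves $A_1,\dots,A_4\in|3mH|$ and set
\[
\Delta=\sum_i(D_i+A_i),\qquad U=Z\setminus\Delta,\qquad M=\sum_iD_i\cdot A_i,\qquad Q=A_1^2 .
\]
The curve $\Delta$ has $N$ ordinary quadruple points and otherwise only nodes. Let $W\to Z$ be
the blow-up of the quadruple points and of the $M$ points of $\bigcup_i(D_i\cap A_i)$, and let
$E$ and $F$ be the respective sums of exceptional curves. Pullbacks to $W$ keep their names,
and a tilde denotes a strict transform. Thus $\widetilde\Delta=\Delta-4E-2F$.

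The class of $D_i-A_i$ is divisible by $3$, so there are rational functions $\varphi_i$ on $Z$
with $\Div\varphi_i\equiv D_i-A_i\pmod 3$. Let $\psi:S\to W$ be the normalisation of $W$ in
$\CC(Z)(\varphi_1^{1/3},\dots,\varphi_4^{1/3})$.
\end{construction}

\begin{proposition}\label{prop:cover}
The variety $S$ is a nonsingular surface with $K_S$ ample and $\pi_1(S)\simeq G$, and
\begin{align}
\tfrac19c_1^2(S)&=39N+31M+64Q+12K_Z\cdot\Delta+9c_1^2(Z),\label{eq:c1}\\
\tfrac19c_2(S)&=13N+21M+48Q+6K_Z\cdot\Delta+9c_2(Z).\label{eq:c2}
\end{align}
\end{proposition}

\begin{proof}
\emph{Smoothness.} The cover is \'etale over $U$. Its monodromy $\rho:\pi_1(U)\to(\ZZ/3)^4$
sends a meridian of a curve $C$ to $(\ord_C\varphi_i)_i$. In the standard basis, its values
for the components of $D_i$, $A_i$, $E$ and $F$ are respectively
\[
\epsilon_i,\qquad-\epsilon_i,\qquad\epsilon_1+\dots+\epsilon_4,\qquad0 .
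\]
So $\rho$ is surjective, $\deg\psi=81$, and the branch curve is $B=\widetilde\Delta+E$. This
curve has simple normal crossings, with $\tau=4N+3M+6Q$ nodes, and at each node the two
monodromies are linearly independent. Locally over $B$, therefore, $\psi$ has the form
$(x,y)\mapsto(x^3,y)$ or $(x,y)\mapsto(x^3,y^3)$, and $S$ is nonsingular.

\emph{Chern numbers.} By the ramification formula $3K_S=\psi^*P$, where
\begin{equation}\label{eq:P}
P=3K_W+2B=3K_Z+2\Delta-3E-F=3K_Z+2\widetilde\Delta+5E+3F .
\end{equation}
Thus $c_1^2(S)=9P^2$, and \eqref{eq:c1} follows from $\Delta^2=12N+8M+16Q$, $E^2=-N$ and
$F^2=-M$. A fibre of $\psi$ has $81$ points off $B$, $27$ over a smooth point of $B$, and $9$
over a node. Writing $B_j$ for the components of $B$ and $e$ for the Euler number, we get
\[
c_2(S)=81e(W)-54\sum_je(B_j)+36\tau .
\]
Here $e(W)=c_2(Z)+N+M$, and $\sum_je(B_j)=2N-K_Z\cdot\Delta-4Q$ by adjunction on $Z$. This
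gives \eqref{eq:c2}.

\emph{Ampleness.} The class $P$ has degree $3$ on each component of $E$ and degree $1$ on each
component of $F$. If $C$ is a component of $D_i$ containing $\nu$ quadruple points, then
\[
P\cdot\widetilde C=3K_Z\cdot C+3\nu+7A_i\cdot C>0 .
\]
Also $P\cdot\widetilde A_i=(3K_Z+2\Delta-D_i)\cdot A_i>0$. On every other irreducible curve
$P$ is positive by the last expression in \eqref{eq:P}, since $K_Z$ is ample on $Z$. Finally
$P^2>0$ by \eqref{eq:c1}. By the Nakai--Moishezon criterion $P$ is ample, and hence so is
$K_S$.

\emph{Fundamental group.} We first recall the classical argument (compare \cite{Nor}) that a
meridian $\alpha_i$ of $A_i$ is central in $\pi_1(U)$. It uses the following case of
\cite[Part~II, Thm.~1.1]{GM}: if $U\subset\PP^r$ is a connected nonsingular quasi-projective
variety of dimension $2$, then its intersection with a sufficiently small
$\varepsilon$-neighbourhood of any hyperplane is connected, and the inclusion of this
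intersection in $U$ is surjective on $\pi_1$. Let $V$ be a tubular neighbourhood of $A_i$ that
meets the rest of $\Delta$ in fibres of $V\to A_i$. As $A_i$ is a hyperplane section of $Z$,
the map $\pi_1(V\cap U)\to\pi_1(U)$ is surjective. But $V\cap U$ is an oriented punctured-disc
bundle, and the class $\alpha_i$ of its fibre is central in its fundamental group.

Let $R\subset\pi_1(U)$ be the normal subgroup generated by the cubes of the meridians of $B$
and by the meridians of $F$. Passing from $\psi^{-1}(U)$ to $S$ kills exactly the meridians of
the added curves, so $\pi_1(S)=(\ker\rho)/R$. In $\Gamma=\pi_1(U)/R$ the $\alpha_i$ are
central and satisfy $\alpha_i^3=1$. Hence $\rho$ maps the subgroup $I$ that they generate
isomorphically onto $(\ZZ/3)^4$. It follows that $\Gamma=\pi_1(S)\times I$, so
$\pi_1(S)\simeq\Gamma/I$.

The surjection $\pi_1(U)\to\pi_1(W)\simeq\pi_1(Z)$ factors through $\Gamma/I$, and its kernel
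is normally generated by the meridians of $\Delta$. It remains to see that these vanish in
$\Gamma/I$. This is clear for the $\alpha_i$. Each component $C$ of $D_i$ meets the ample
curve $A_i$, and the component of $F$ over an intersection point has as a meridian the product
of $\alpha_i$ and a meridian of $C$. So the latter vanishes too, and
$\pi_1(S)\simeq\pi_1(Z)\simeq G$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
Fix $x>0$, take $m=\lceil xk\rceil$ in Construction \ref{constr}, and let $k\to\infty$. Then
$K_Z\cdot\Delta=O(k)$ and $k^{-2}(N,M,Q)\to(2d,bx,cx^2)$, where
$b=3\sum_iH\cdot f_i^*\OO(1)$ and $c=9H^2$ are positive constants. By Proposition
\ref{prop:cover},
\[
\frac{c_1^2(S)}{c_2(S)}\longrightarrow\frac{78d+31bx+64cx^2}{26d+21bx+48cx^2}.
\]
The right-hand side is continuous in $x$, tends to $3$ as $x\to0$, and tends to $4/3$ as
$x\to\infty$. So the slopes of these surfaces are dense in $[4/3,3]$, and Theorem
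\ref{thm:main} supplies the rest of $[1/2,3]$.
\end{proof}

\end{document}
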